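\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\QED}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\cS}{\mathcal{S}}

\title{\Large\bf Covering symmetric supermodular functions by hyperedges of prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bencz\'ur and Frank determined how many edges are needed to cover a symmetric crossing supermodular function, and Kir\'aly extended their theorem to hyperedges of one common size. We solve the problem in which the size of each hyperedge is prescribed separately. Given such a function $p$ and integers $n_1\ge\cdots\ge n_k\ge2$, we characterize when $p$ can be covered by $k$ hyperedges of sizes $n_1,\ldots,n_k$. The degrees of the vertices may be prescribed as well. As an application, we obtain a characterization and a polynomial algorithm for making a graph or hypergraph $\kappa$-edge-connected by adding hyperedges of given sizes. The proof first chooses hyperedges analogous to root sets of prescribed cardinalities in a packing of branchings, and then corrects them by exchanges.
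\end{abstract}

{\em Keywords: Connectivity augmentation; Hypergraphs; Supermodular functions; Coverings; Branchings}

{\em AMS subject classifications. 05C40, 05C65, 90C27}

\section{Introduction}

Throughout, $V$ is a finite set with $|V|\ge2$, and $\mathbb N=\{0,1,2,\ldots\}$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. For $m:V\to\mathbb N$, put $\widetilde m(X)=\sum_{v\in X}m(v)$. A set $X\subseteq V$ is \emph{nontrivial} if $\emptyset\ne X\ne V$, and it \emph{splits} a set $C$ if both $C\cap X$ and $C\setminus X$ are nonempty. Two sets $X,Y$ are \emph{properly intersecting} if $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ are nonempty. They \emph{cross} if, in addition, $X\cup Y\neq V$.

A \emph{hypergraph} is a sequence $H=(e_1,\ldots,e_k)$ of subsets of $V$, called \emph{hyperedges}. Equal subsets with different indices count as different hyperedges. Let $d_H(X)$ be the number of hyperedges split by $X$, and $b_H(X)$ the number of hyperedges that meet $X$. The \emph{degree} of $v$ is $b_H(\{v\})$. We say that $H$ \emph{covers} a set function $p$ if $d_H\ge p$, and \emph{weakly covers} $p$ if $b_H\ge p$.

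We shall use the inequalities
\begin{align}
p(X)+p(Y)&\le p(X\cap Y)+p(X\cup Y),\label{cap}\\
p(X)+p(Y)&\le p(X\setminus Y)+p(Y\setminus X).\label{diff}
\end{align}
A \emph{demand function} is a function $p:2^V\to\mathbb N$ with $p(\emptyset)=0$ that is symmetric, meaning $p(X)=p(V\setminus X)$, and \emph{positively crossing supermodular}, meaning that (\ref{cap}) holds for all crossing $X,Y$ with $p(X),p(Y)>0$. By symmetry, such pairs also satisfy (\ref{diff}). A partition of $V$ is \emph{$\lambda$-full} if $p(U)>\lambda$ for every nontrivial union $U$ of its parts.

The main example comes from a hypergraph $H_0$ and an integer $\kappa\ge1$. Let $p(X)=\max\{\kappa-d_{H_0}(X),0\}$ for nontrivial $X$. Then $H$ covers $p$ exactly when adding $H$ to $H_0$ gives a $\kappa$-edge-connected hypergraph. The minimum number of new edges of size two was found by Watanabe and Nakamura \cite{WN} when $H_0$ is a graph, and by Bang-Jensen and Jackson \cite{BJJ} when it is a hypergraph. Bencz\'ur and Frank \cite{BenF} solved the problem for all demand functions. Fleiner and Jord\'an \cite{FJ} treated new hyperedges of a common size when the connectivity is raised by one. These results are contained in the following theorem of Kir\'aly.

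\begin{thm}[\cite{Kir}]\label{kiraly}
Let $p$ be a demand function and $2\le\nu\le|V|$. Then $p$ can be covered by $k$ hyperedges of size $\nu$ if and only if $p\le k$, $\sum_jp(X_j)\le k\nu$ for all disjoint sets $X_1,\ldots,X_t$, and $t-1\le k(\nu-1)$ for every $0$-full partition with $t$ parts.
\end{thm}

Szigeti \cite{Szi} minimized the total size of the new hyperedges, and Bern\'ath and Kir\'aly \cite{BK} showed that an optimum can be chosen nearly uniform; see \cite{BCKK} for algorithms. In those results the individual sizes are not part of the input. The next question is listed in the Egres Open problem collection \cite{Egres}, and to our knowledge it has remained open.

\begin{problem}\label{prob}
Given a symmetric crossing supermodular function $p$ and integers $n_1,\ldots,n_k$, when can $p$ be covered by $k$ hyperedges of sizes $n_1,\ldots,n_k$?
\end{problem}

Our first main result answers it. Hyperedges of size one cover nothing, so we leave them out.

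\begin{thm}\label{main}
Let $p$ be a demand function and $|V|\ge n_1\ge\cdots\ge n_k\ge2$. There is a hypergraph $(e_1,\ldots,e_k)$ that covers $p$ and has $|e_i|=n_i$ for all $i$ if and only if, for every $\lambda\in\{0,\ldots,k\}$, the following two conditions hold:
\begin{itemize}
\item[(i)] for any disjoint nonempty sets $X_1,\ldots,X_t\subseteq V$,
\begin{equation}\label{sub}
\sum_{j=1}^t\bigl(p(X_j)-\lambda\bigr)\le\sum_{i>\lambda}n_i;
\end{equation}
\item[(ii)] for any $\lambda$-full partition of $V$ with $t$ parts,
\begin{equation}\label{full}
t-1\le\sum_{i>\lambda}(n_i-1).
\end{equation}
\end{itemize}
\end{thm}

The conditions (\ref{full}) with $\lambda\ge1$ have no counterpart in Theorem~\ref{kiraly}, and they cannot be omitted. For example, let $|V|=6$, let $p=2$ on all nontrivial sets, and take the sizes $6,2,2,2$. The only condition that fails is (\ref{full}) for $\lambda=1$.

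For connectivity augmentation the theorem takes the following form. Here $c(\cdot)$ denotes the number of connected components.

\begin{cor}\label{conn}
Let $H_0$ be a hypergraph on $V$, $\kappa\ge1$, and $|V|\ge n_1\ge\cdots\ge n_k\ge2$. Then $H_0$ can be made $\kappa$-edge-connected by adding hyperedges of sizes $n_1,\ldots,n_k$ if and only if, for every $\lambda\in\{0,\ldots,k\}$,
\begin{itemize}
\item[(i)] $\sum_j(\kappa-\lambda-d_{H_0}(X_j))\le\sum_{i>\lambda}n_i$ for any disjoint nontrivial sets $X_1,\ldots,X_t$;
\item[(ii)] $c(H_0-F)-1\le\sum_{i>\lambda}(n_i-1)$ for any family $F$ of fewer than $\kappa-\lambda$ hyperedges of $H_0$.
\end{itemize}
The new hyperedges can be found in polynomial time when they exist.
\end{cor}

Our approach comes from packings of branchings. By Edmonds' theorem \cite{Edm}, nonempty sets $R_1,\ldots,R_k$ are the root sets of arc-disjoint branchings in a digraph exactly when $(R_1,\ldots,R_k)$ weakly covers $k-d^-$ on the nonempty sets. B\'erczi and Frank \cite{BerF} characterized when the cardinalities $|R_i|$ can be prescribed, and did so for all positively intersecting supermodular functions. Gao and Yang \cite{GY} extended the result on branchings to partial root sets and to bounds on groups of root sets. They build the root sets by successive augmentations, control the cardinalities by uncrossing families of disjoint sets, and treat two groups at a time by merging them. We put hyperedges in the place of root sets, and also treat two at a time when adjusting their sizes.

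There are two obstacles. The first is that a demand function need not be intersecting supermodular. Call $p:2^V\to\mathbb Z$ with $p(\emptyset)\le0$ \emph{positively skew-supermodular} if every properly intersecting pair $X,Y$ with $p(X),p(Y)>0$ satisfies (\ref{cap}) or (\ref{diff}). Demand functions are of this kind, since (\ref{diff}) holds with equality when $X\cup Y=V$. Our second main result extends the theorem of B\'erczi and Frank to this class.

\begin{thm}\label{weak}
Let $p$ be positively skew-supermodular and $|V|\ge n_1\ge\cdots\ge n_k\ge0$. There is a hypergraph $(e_1,\ldots,e_k)$ that weakly covers $p$ and has $|e_i|=n_i$ for all $i$ if and only if (\ref{sub}) holds for every $\lambda\in\{0,\ldots,k\}$ and any disjoint nonempty sets $X_1,\ldots,X_t$.
\end{thm}

The second obstacle is that a hyperedge contained in $X$ counts for $b_H(X)$ but not for $d_H(X)$. Weak coverings were used as a step towards coverings by Bern\'ath and Kir\'aly \cite{BK}. We show that any weak covering can be turned into a covering by exchanging vertices between hyperedges, unless (\ref{full}) fails. The exchanges preserve degrees, which gives a further result.

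\begin{thm}\label{degree}
Let $p$ and $n_1,\ldots,n_k$ be as in Theorem~\ref{main}, and let $m:V\to\mathbb N$ satisfy $\widetilde m(V)=\sum_in_i$. Then $p$ is covered by a hypergraph with hyperedge sizes $n_1,\ldots,n_k$ and degree function $m$ if and only if, for every $\lambda\in\{0,\ldots,k\}$,
\begin{itemize}
\item[(i)] for any disjoint nonempty $X_1,\ldots,X_t$ ($t\ge0$) and any $Y\subseteq V\setminus\bigcup_jX_j$,
\begin{equation}\label{deg}
\sum_{j=1}^t\bigl(p(X_j)-\lambda\bigr)+\sum_{v\in Y}\bigl(m(v)-\lambda\bigr)\le\sum_{i>\lambda}n_i;
\end{equation}
\item[(ii)] (\ref{full}) holds for every $\lambda$-full partition.
\end{itemize}
\end{thm}

Section 2 deals with weak coverings and proves Theorem~\ref{weak}. Section 3 introduces the exchange operation. In Section 4 we describe the weak coverings on which no exchange makes progress, and deduce Theorems~\ref{main} and~\ref{degree} and the characterization in Corollary~\ref{conn}. Section 5 gives the algorithm and some remarks.

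\section{Weak coverings under cardinality constraints}

In this section $p$ is positively skew-supermodular. Since $b_H$ is nonnegative, submodular and monotone, $p-b_H-\lambda$ is again positively skew-supermodular for every hypergraph $H$ and every $\lambda\in\mathbb N$. We write $b_e$ for $b_H$ when $H$ consists of the single hyperedge $e$, and $\chi_e$ for the characteristic vector of $e$.

If $\max p>0$, a \emph{peak} of $p$ is an inclusionwise minimal set on which $p$ attains its maximum. The peaks are pairwise disjoint. Indeed, if two peaks $X,Y$ met, then (\ref{cap}) or (\ref{diff}) would make $X\cap Y$ or $X\setminus Y$ a smaller maximizer.

Let $\tau_\lambda(p)$ be the maximum of $\sum_j(p(X_j)-\lambda)$ over all families of disjoint nonempty sets, the empty family included. A function $m:V\to\mathbb N$ \emph{dominates} $p$ if $\widetilde m\ge p$. The first lemma is well known and goes back to Frank \cite{Fra}; we include the proof.

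\begin{lem}\label{minimal}
If $m$ dominates $p$, then $\widetilde m(V)\ge\tau_0(p)$. Equality holds if $m$ is a minimal dominating function.
\end{lem}

\begin{proof}
The inequality is clear. Let $m$ be minimal, and call $X$ tight if $\widetilde m(X)=p(X)>0$. Every $v$ with $m(v)>0$ lies in a tight set. Choose a family of tight sets containing all these vertices, with the sum of their sizes minimum. No member contains another.

Suppose two members $X,Y$ meet. If (\ref{cap}) holds, then $X\cup Y$ is tight and can replace them. If (\ref{diff}) holds, then
\[
\widetilde m(X)+\widetilde m(Y)\le p(X\setminus Y)+p(Y\setminus X)\le\widetilde m(X)+\widetilde m(Y)-2\widetilde m(X\cap Y).
\]
So $\widetilde m(X\cap Y)=0$, and $X\setminus Y$, $Y\setminus X$ are tight and can replace $X,Y$. Both cases contradict the choice of the family. Hence its members are disjoint, and $\widetilde m(V)\le\tau_0(p)$.
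\end{proof}

\begin{lem}\label{remove}
Suppose $\max p>0$, and let $e$ consist of one vertex from each peak. If $m$ dominates $p$ and $m\ge\chi_e$, then $m-\chi_e$ dominates $p-b_e$.
\end{lem}

\begin{proof}
Put $m'=m-\chi_e$, and suppose $X$ is a minimal set with $\widetilde{m'}(X)<p(X)-b_e(X)$. Then $X$ meets $e$, so $0\le\widetilde{m'}(X)<p(X)-1$. Let $Y$ be a peak containing a vertex of $X\cap e$. Since $X\cap Y$ contains exactly one vertex of $e$,
\[
p(X\cap Y)-1\le\widetilde{m'}(X\cap Y)\le\widetilde{m'}(X)<p(X)-1.
\]
Thus $p(X\cap Y)<p(X)$. As $p(Y)=\max p$, it follows that $X,Y$ are properly intersecting and violate (\ref{cap}). So (\ref{diff}) holds, and $p(X\setminus Y)\ge p(X)$. Then $\widetilde{m'}(X\setminus Y)<p(X\setminus Y)-1$, against the minimality of $X$.
\end{proof}

The next lemma produces one weak covering that is optimal for all values of $\lambda$ at once.

\begin{lem}\label{extreme}
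If $k\in\mathbb N$ and $p\le k$, then $p$ is weakly covered by a hypergraph $(e_1,\ldots,e_k)$, possibly with empty hyperedges, such that $\sum_{i>\lambda}|e_i|\le\tau_\lambda(p)$ for $0\le\lambda\le k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $p\le k-1$, take $e_k=\emptyset$ and apply induction. So let $\max p=k\ge1$.

A function that dominates $p-\lambda$ also dominates $p-\lambda-1$. Hence we can choose $m_0\ge m_1\ge\cdots\ge m_{k-1}$ such that $m_\lambda$ is a minimal function dominating $p-\lambda$. The function $p-k+1$ has maximum $1$, so $m_{k-1}=\chi_e$, where $e$ consists of one vertex from each peak.

Put $e_k=e$ and $p'=p-b_e$, so that $p'\le k-1$. For $\lambda\le k-1$, Lemma~\ref{remove} applied to $p-\lambda$ shows that $m_\lambda-\chi_e$ dominates $p'-\lambda$. By Lemma~\ref{minimal},
\[
\tau_\lambda(p')\le\widetilde m_\lambda(V)-|e|=\tau_\lambda(p)-|e|.
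\]
The induction hypothesis for $p'$ now gives $e_1,\ldots,e_{k-1}$.
\end{proof}

To adjust the sizes, we redistribute the vertices of two hyperedges and leave the others alone.

\begin{lem}\label{transfer}
Let $H$ weakly cover $p$, and let $e,f$ be hyperedges of $H$ with $|e|>|f|$. Then for some $v\in e\setminus f$, replacing $e,f$ by $e-v,f+v$ gives another weak covering of $p$.
\end{lem}

\begin{proof}
Let $H'$ consist of the other hyperedges and put $p'=p-b_{H'}$. Then $(e,f)$ weakly covers $p'$, so $p'\le2$. Moving a vertex does not change $e\cup f$, so only the sets with $p'=2$ matter. If there are any, the minimal ones are the peaks of $p'$. They are disjoint, and each meets both $e$ and $f$.

A vertex $v\in e\setminus f$ can be moved unless $Y\cap e=\{v\}$ for some such peak $Y$. In that case $Y$ also contains a vertex of $f\setminus e$. So at most $|f\setminus e|<|e\setminus f|$ vertices are excluded.
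\end{proof}

\subsection{Proof of Theorem~\ref{weak}}

\noindent{\bf ($\Rightarrow$) Necessity:}
The hyperedges $e_i$ with $i>\lambda$ weakly cover $p-\lambda$, and $e_i$ meets at most $n_i$ of the sets $X_j$. This gives (\ref{sub}).

\medskip
\noindent{\bf ($\Leftarrow$) Sufficiency:}
Taking $\lambda=k$ and $t=1$ in (\ref{sub}) gives $p\le k$. By Lemma~\ref{extreme} and (\ref{sub}), there is a weak covering $(e_1,\ldots,e_k)$ with
\begin{equation}\label{tail}
\sum_{l>\lambda}(n_l-|e_l|)\ge0\qquad(0\le\lambda\le k).
\end{equation}
Suppose $|e_i|>n_i$ for some $i$, and take the largest such $i$. By (\ref{tail}) for $\lambda=i-1$, some $j>i$ has $|e_j|<n_j$; take the smallest such $j$. Since $|e_i|>n_i\ge n_j>|e_j|$, Lemma~\ref{transfer} lets us move a vertex from $e_i$ to $e_j$.

The sum in (\ref{tail}) changes only for $i\le\lambda<j$, where it drops by one. Before the move it was equal to $\sum_{l>i}(n_l-|e_l|)\ge|e_i|-n_i\ge1$. So (\ref{tail}) is preserved, while $\sum_l\max\{|e_l|-n_l,0\}$ decreases.

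After finitely many moves, $|e_i|\le n_i$ for all $i$. Adding arbitrary vertices makes the sizes exact.\QED

\section{Switching operations}

This section prepares the proof of Theorem~\ref{main}. Let $p$ be a demand function. Let $H$ be a hypergraph that weakly covers $p$ but does not cover it, and whose hyperedges all have at least two vertices. Put
\[
q=p-d_H,\qquad\delta=\max q\ge1 .
\]
The cut function of any hypergraph is symmetric and submodular. Hence $q$ is symmetric, and it satisfies (\ref{cap}) and (\ref{diff}) for all crossing $X,Y$ with $p(X),p(Y)>0$. A set $X$ with $q(X)=\delta$ is a \emph{$\delta$-set}, and a minimal $\delta$-set is a \emph{core}. A hyperedge is \emph{inner} if it is contained in a core, and \emph{outer} otherwise.

\begin{prop}\label{cores}
\begin{itemize}
\item[(i)] If $Z$ splits a core, then $q(Z)\le\delta-1$.
\item[(ii)] The cores are pairwise disjoint, there are at least two of them, and each contains a hyperedge.
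\item[(iii)] If $Z$ splits two cores and $p(Z)>0$, then $q(Z)\le\delta-2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose a $\delta$-set $Z$ splits a core $X$. By the minimality of $X$, neither $Z$ nor $V\setminus Z$ is contained in $X$. So $Z$ and $X$ cross. Then $Z\cap X$ is a $\delta$-set by (\ref{cap}), a contradiction.

(ii) Disjointness follows from (i). The complement of a core $X$ is a $\delta$-set, so it contains another core. Finally, $b_H(X)\ge p(X)>d_H(X)$, so $X$ contains a hyperedge.

(iii) Let $Z$ split the cores $X$ and $Y$. Then $Z$ and $X$ cross, $Z\cap X$ splits $X$, and $Z\cup X$ splits $Y$. Hence $q(Z)+\delta\le q(Z\cap X)+q(Z\cup X)\le2\delta-2$.
\end{proof}

Let $e\subseteq X$ and $f\subseteq Y$ be hyperedges in different cores, and let $x\in e$, $y\in f$. The \emph{switch} $(e,x,f,y)$ replaces $e$ and $f$ by
\[
e'=e-x+y,\qquad f'=f-y+x .
\]
It preserves all sizes and degrees. For edges of size two, operations of this kind are familiar from \cite{BJJ,BenF}. The switch is \emph{blocked} by a set $Z$ if
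\[
Z\cap(e\cup f)=(f-y)+x\qquad\text{and}\qquad q(Z)\ge\delta-2 .
\]
Such a set splits $e$ and $f$, so $p(Z)\ge\delta>0$. Therefore $q(Z)=\delta-2$ by Proposition~\ref{cores}(iii).

\begin{prop}\label{switch}
Suppose the switch $(e,x,f,y)$ is not blocked, and let $H'$ be the resulting hypergraph. Then $H'$ weakly covers $p$, and $q'=p-d_{H'}$ satisfies $q'\le\delta$. Moreover, every set $Z$ with $q'(Z)=\delta$ is a $\delta$-set of $H$ that does not split $\{x,y\}$.
\end{prop}

\begin{proof}
Suppose first that $b_{H'}(Z)<p(Z)$. Since $e'\cup f'=e\cup f$, the set $Z$ meets both $e$ and $f$, misses exactly one of $e',f'$, and has $p(Z)=b_H(Z)>0$. By symmetry, assume that it misses $e'$. Then $Z$ splits both $e$ and $f$, so it crosses $X$. We have
\[
b_H(Z)+d_H(X)\ge b_H(Z\setminus X)+d_H(X\setminus Z).
\]
Indeed, a hyperedge counted twice on the right meets $Z$ and is split by $X$, and a hyperedge counted once has at least one of these two properties. On the other hand, (\ref{diff}) and Proposition~\ref{cores}(i) give
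\[
\begin{split}
b_H(Z)+d_H(X)+\delta&=p(Z)+p(X)\le p(Z\setminus X)+p(X\setminus Z)\\
&\le b_H(Z\setminus X)+d_H(X\setminus Z)+\delta-1 .
\end{split}
\]
This contradiction shows that $H'$ weakly covers $p$.

Next, $d_{H'}(Z)<d_H(Z)$ is possible only if $Z$ splits both $e$ and $f$. To see this, suppose by symmetry and complementation that $Z\cap f=\emptyset$. If $x\in Z$, then $Z$ splits $f'$. If $x\notin Z$ and $Z$ splits $e$, then $Z$ splits $e'$. In either case the value does not drop.

Now let $q'(Z)\ge\delta$, so that $p(Z)>0$. Suppose $d_{H'}(Z)<d_H(Z)$. Then $Z$ splits $e$ and $f$, and $q(Z)\le\delta-2$ by Proposition~\ref{cores}(iii). So $q(Z)=\delta-2$, and $Z$ splits neither $e'$ nor $f'$. Thus $Z$ or its complement blocks the switch, a contradiction.

Hence $\delta\ge q(Z)\ge q'(Z)\ge\delta$. So $Z$ is a $\delta$-set with $d_{H'}(Z)=d_H(Z)$, and it splits neither $X$ nor $Y$. If it split $\{x,y\}$, it would split both $e'$ and $f'$ but neither $e$ nor $f$, which is impossible.
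\end{proof}

Call two vertices equivalent if no $\delta$-set separates them. By Proposition~\ref{switch}, an unblocked switch either decreases $\delta$ or decreases the number of equivalence classes. This proves the following.

\begin{cor}\label{stop}
After at most $|V|\cdot\max p$ unblocked switches, we reach either a covering of $p$ or a weak covering in which every switch is blocked.
\end{cor}

\section{Coverings under cardinality constraints, and connectivity augmentation}

\subsection{Weak coverings in which every switch is blocked}

We keep the notation of Section 3.

\begin{prop}\label{blocked}
Suppose every switch in $H$ is blocked, and let $\lambda$ be the number of outer hyperedges. Then there is a $\lambda$-full partition of $V$ with at least $2+\sum_{e\ \mathrm{inner}}(|e|-1)$ parts.
\end{prop}

The proof is divided into claims. We often use the fact that a hyperedge split by a union, intersection or difference of two sets is split by one of the two sets.

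\begin{claim}\label{only}
A set $Z$ that blocks $(e,x,f,y)$ splits no inner hyperedge other than $e$ and $f$.
\end{claim}

\begin{proof}
Let $X\supseteq e$ and $Y\supseteq f$ be the cores. Choose $y'\in f-y$ and a set $Z'$ that blocks $(e,x,f,y')$. Then $Z$ and $Z'$ cross. For a hyperedge $g$, with cut function $d_g$, put
\[
s_g=d_g(Z)+d_g(Z')-d_g(Z\setminus Z')-d_g(Z'\setminus Z)\ge0 .
\]
Both differences miss $e$, so $s_e=2$. Both differences split $f$, and hence $Y$. By (\ref{diff}) for $p$ and Proposition~\ref{cores}(i),
\[
2\delta-4+\sum_gs_g\le q(Z\setminus Z')+q(Z'\setminus Z)\le2\delta-2 .
\]
So $s_g=0$ for all $g\ne e$, and both differences have $q=\delta-1$. They have $p>0$ because they split $f$. By Proposition~\ref{cores}(iii), they split no core other than $Y$.

Thus an inner hyperedge $g\ne e$ outside $Y$ is split by neither difference. As $s_g=0$, it is not split by $Z$. The set $V\setminus Z$ blocks $(f,y,e,x)$, so the same argument shows that $Z$ splits no inner hyperedge $g\ne f$ outside $X$. The two statements together give the claim.
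\end{proof}

Let $O$ be the hypergraph of outer hyperedges, and put $h=p-d_O$. Then $h(W)$ equals $q(W)$ plus the number of inner hyperedges split by $W$. The function $h$ is symmetric, and it satisfies (\ref{cap}) for crossing sets on which it is positive.

For inner hyperedges $e,f$ in different cores, Proposition~\ref{cores} gives
\begin{equation}\label{upper}
h(W)\le\delta\quad\text{if $W$ splits no inner hyperedge other than $e,f$.}
\end{equation}
(If $p(W)=0$, this is trivial.) Let $\cS(e,f)$ be the family of those sets $W$ for which equality holds in (\ref{upper}). It contains the cores. By Claim~\ref{only}, it also contains every set that blocks a switch $(e,x,f,y)$. It is closed under complementation, and (\ref{cap}) and (\ref{upper}) give two further closure rules for $W,W'\in\cS(e,f)$:
\begin{itemize}
\item[(a)] if $W\cap W'\ne\emptyset$ and $W\cup W'\ne V$, then $W\cap W'$ and $W\cup W'$ belong to $\cS(e,f)$;
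\item[(b)] if $W,W'$ are properly intersecting, then $W\setminus W'\in\cS(e,f)$.
\end{itemize}
Rule (b) is (a) applied to $W$ and $V\setminus W'$.

\begin{claim}\label{trace}
Let $e\subseteq X$ and $f\subseteq Y$ be hyperedges in different cores, $\emptyset\ne T\subsetneq e$ and $\emptyset\ne S\subsetneq f$. Then some $Z\in\cS(e,f)$ satisfies $Z\cap(e\cup f)=T\cup S$ and $Z\subseteq X\cup Y$.
\end{claim}

\begin{proof}
Call $Z\cap(e\cup f)$ the trace of $Z$. Let $Z_{xy}$ block $(e,x,f,y)$. By (a), the set $\bigcap_{y\in f\setminus S}\bigcup_{x\in T}Z_{xy}$ belongs to $\cS(e,f)$, and it has trace $T\cup S$. Let $Z$ be a minimal member with this trace, and let $Z'$ be any member with trace $T\cup(f\setminus S)$.

Suppose there is a vertex $v\in(Z\cap Z')\setminus X$. By (a) and (b), $Z\cup X$ and $Z'\setminus X$ are members. They are properly intersecting, so $D=(Z\cup X)\setminus(Z'\setminus X)$ is a member. It has trace $e\cup S$ and avoids $v$. By (a), $Z\cap D$ is a member with trace $T\cup S$, against the minimality of $Z$. Hence $Z\cap Z'\subseteq X$.

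The member $V\setminus Z'$ has trace $(e\setminus T)\cup S$. Exchanging the roles of the two cores therefore gives $Z\setminus Z'\subseteq Y$.
\end{proof}

\begin{claim}\label{unique}
Let $e$ lie in the core $X$, and let $W\in\cS(e,f)$ split both $e$ and $f$. Then $W\cap X$ depends only on $e$ and $W\cap e$, and not on $f$ or $W$.
\end{claim}

\begin{proof}
Let $W'\in\cS(e,f')$ split both $e$ and $f'$, with $W'\cap e=W\cap e$. Put $A=W'\cap X$. By (a), $A\in\cS(e,f')$. Since $A$ does not split $f'$, also $A\in\cS(e,f)$.

If $A\not\subseteq W$, then $A\setminus W\in\cS(e,f)$ by (b). This set lies in $X$ and misses $e$, so it splits no inner hyperedge. It is therefore a $\delta$-set properly contained in $X$, a contradiction. Thus $W'\cap X\subseteq W\cap X$, and the reverse inclusion follows by symmetry.
\end{proof}

For $\emptyset\ne T\subsetneq e$, let $A(e,T)$ denote the set $W\cap X$ of Claim~\ref{unique} with $W\cap e=T$. We call these sets \emph{sides}. Claims~\ref{trace} and~\ref{unique} and rule (a) give the following properties.
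\begin{itemize}
\item[(S1)] $A(e,T)\cap e=T$, the side $A(e,T)$ splits no inner hyperedge other than $e$, and $h(A(e,T))=\delta$.
\item[(S2)] $X\setminus A(e,T)=A(e,e\setminus T)$.
\item[(S3)] If $A,L$ are sides in different cores, then $h(A\cup L)=\delta$.
\item[(S4)] If a subset $D$ of a core splits exactly one inner hyperedge, and $h(D\cup L)=\delta$ for some side $L$ in another core, then $D$ is a side.
\end{itemize}
Partition the union of the cores into \emph{atoms}, by putting two vertices in the same atom when no side separates them. By (S2), each atom lies in a core and is an intersection of sides.

\begin{claim}\label{lattice}
Let $L$ be a side in a core $Y$. Then $h(L\cup W)=\delta$ for every union $W$ of atoms outside $Y$, the empty union included. Moreover, the cores partition $V$.
\end{claim}

\begin{proof}
Any two sets of the form $L\cup W$ with $W\subseteq V\setminus Y$ are nested or cross. We first show that
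\begin{equation}\label{lat}
h(L\cup W)\le\delta\qquad\text{for all }W\subseteq V\setminus Y .
\end{equation}
Take a counterexample $W$ that splits as few inner hyperedges as possible. By (\ref{upper}), it splits some inner hyperedge $e$. Put $A=A(e,e\setminus W)$. By (\ref{cap}) and (S3),
\[
h(L\cup(W\cap A))+h(L\cup W\cup A)\ge h(L\cup W)+\delta>2\delta .
\]
Neither $W\cap A$ nor $W\cup A$ splits $e$, and every inner hyperedge split by one of them is split by $W$. So one of them is a counterexample that splits fewer inner hyperedges. This proves (\ref{lat}).

By (\ref{cap}), the sets $W$ with equality in (\ref{lat}) are closed under union and intersection. They include $\emptyset$ and all sides outside $Y$, by (S1) and (S3). Hence they include all unions of atoms outside $Y$.

Finally, let $W$ be the union of the cores other than $Y$, and suppose $W\cup Y\ne V$. Then $L\cup W$ and $Y$ cross, so $h(W\cup Y)\ge2\delta-h(L)=\delta$. Since $W\cup Y$ splits no inner hyperedge, it is a $\delta$-set. Its complement is then a $\delta$-set that contains no core, which is impossible.
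\end{proof}

\begin{claim}\label{leaf}
An inclusionwise minimal side is an atom.
\end{claim}

\begin{proof}
Let $L=A(f,S)$ be a minimal side, in a core $Y$, and suppose that a side $A=A(e,T)$ splits $L$. The sets $L\cap A$ and $L\setminus A$ are unions of atoms, and they split no inner hyperedges other than $e,f$. If $e\ne f$, then $A$ does not split $f$, so one of the two sets misses $f$. In any case, one of them, say $D$, splits at most one inner hyperedge.

Take a side $L'$ in another core. By Claim~\ref{lattice}, $h(L'\cup D)=\delta$. This set splits two cores, so $q(L'\cup D)\le\delta-2$ by Proposition~\ref{cores}(iii). Hence it splits at least two inner hyperedges, and $D$ splits exactly one. By (S4), $D$ is a side, against the minimality of $L$.
\end{proof}

\begin{claim}\label{outer}
Every outer hyperedge meets every side.
\end{claim}

\begin{proof}
Let $g$ be outer. By Claim~\ref{lattice}, it meets at least two cores. Suppose $g$ misses a side $C$ in a core $X$. We choose two further sides $D,D'$ that both meet $g$.

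If $g$ meets $X$, let $D=X\setminus C$, and let $D'$ be a side in another core. We show below that this case is impossible. Granting that, $g$ meets every side in each core that it meets. So if $g$ misses $X$, we can take for $D,D'$ two complementary sides of a core met by $g$.

In both cases $C\cup D$ and $C\cup D'$ cross, and $h$ equals $\delta$ on each of them. They both split $g$, while their intersection $C$ does not. So the submodular inequality for $d_O$ is strict, and
\[
2\delta<h(C)+h(C\cup D\cup D').
\]
But $C$ and $C\cup D\cup D'$ each split exactly one inner hyperedge, so this contradicts (\ref{upper}).
\end{proof}

\noindent{\bf Proof of Proposition~\ref{blocked}.}
We show that the partition into atoms has the required properties.

To count its parts, start with the partition into cores. Refine it by the sides of one inner hyperedge after another. When $e$ is reached, it lies in a single part, by (S1). After the refinement its vertices lie in $|e|$ different parts. As there are at least two cores, there are at least $2+\sum_{e\ \mathrm{inner}}(|e|-1)$ atoms.

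Put $\rho=\delta+\lambda$. By Claim~\ref{outer}, every core $Y$ splits all outer hyperedges, so $p(Y)=\rho$. By Claims~\ref{lattice} and~\ref{outer}, we also have
\begin{equation}\label{rho}
p(A\cup W)=\rho
\end{equation}
whenever $A$ is a side and $W$ is a union of atoms outside the core of $A$.

Fix a side $L$ that is an atom, in a core $Y$. Then $p(L)=\rho$. We check that $p(L\cup P)\ge\rho$ for every other atom $P$. This is already known if $P\not\subseteq Y$ or $L\cup P=Y$. Otherwise take a side $L'$ in another core. The sets $L'\cup L\cup P$ and $Y$ cross, so (\ref{cap}) and (\ref{rho}) give
\[
p(L\cup P)\ge p(L'\cup L\cup P)+p(Y)-p(L'\cup Y)=\rho .
\]

Now let $U\supsetneq L$ be a union of atoms with $p(U)\ge\rho$. Let $P$ be an atom outside $U$ with $U\cup P\neq V$. Then $U$ and $L\cup P$ cross, so
\[
p(U\cup P)\ge p(U)+p(L\cup P)-p(L)\ge\rho .
\]
By induction, $p\ge\rho$ on all nontrivial unions of atoms that contain $L$. By symmetry, the same holds on those that avoid $L$. Since $\rho>\lambda$, the partition is $\lambda$-full.\QED

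\subsection{Proofs of Theorems~\ref{main} and~\ref{degree}}

We begin with Theorem~\ref{main}.

\medskip
\noindent{\bf ($\Rightarrow$) Necessity:}
A covering is a weak covering, so (\ref{sub}) follows from Theorem~\ref{weak}. The hyperedges $e_i$ with $i>\lambda$ cover $p-\lambda$. Hence they form a connected hypergraph on the parts of any $\lambda$-full partition. Each $e_i$ reduces the number of components by at most $n_i-1$, which gives (\ref{full}).

\medskip
\noindent{\bf ($\Leftarrow$) Sufficiency:}
By Theorem~\ref{weak}, there is a weak covering with the prescribed sizes. Apply unblocked switches as long as possible. If the result is not a covering, then every switch is blocked, by Corollary~\ref{stop}. Let $\lambda$ be the number of outer hyperedges. There are $k-\lambda$ inner hyperedges, so Proposition~\ref{blocked} gives a $\lambda$-full partition with
\[
t\ge2+\sum_{e\ \mathrm{inner}}(|e|-1)\ge2+\sum_{i>\lambda}(n_i-1)
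\]
parts. This contradicts (\ref{full}).\QED

\noindent{\bf Proof of Theorem~\ref{degree}.}
Define $p_m(\{v\})=m(v)$ for $v\in V$, and $p_m(X)=p(X)$ for all other sets. A covering of $p$ with degree function $m$ weakly covers both $p$ and $p_m$. So (\ref{deg}) follows by the count used for (\ref{sub}), and (\ref{full}) follows from Theorem~\ref{main}.

Conversely, (\ref{deg}) with $\lambda=0$, $t=1$, $X_1=\{v\}$ and $Y=V-v$ gives $p(\{v\})\le m(v)$. So $p_m\ge p$. Properly intersecting sets are not singletons, so $p_m$ is positively skew-supermodular. By (\ref{deg}) and Theorem~\ref{weak}, $p_m$ has a weak covering with sizes $n_1,\ldots,n_k$. Its degrees are at least $m$ and sum to $\widetilde m(V)$, so they equal $m$. Switches preserve degrees, and we finish as in the proof of Theorem~\ref{main}.\QED

\subsection{Edge-connectivity augmentation}

\noindent{\bf Proof of the characterization in Corollary~\ref{conn}.}
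Write $d_0=d_{H_0}$, and let $p=\max\{\kappa-d_0,0\}$ on nontrivial sets and $p(\emptyset)=p(V)=0$. Condition (i) is equivalent to (\ref{sub}). Condition (ii) is necessary, because the augmented hypergraph stays connected after deleting $F$ and the $\lambda$ largest new hyperedges.

It remains to derive (\ref{full}) from (i) and (ii). Suppose a $\lambda$-full partition with $t$ parts has $t-2\ge\sum_{i>\lambda}(n_i-1)$, and put $\mu=\kappa-\lambda-1$. Every nontrivial union of parts has $d_0\le\mu$. By (\ref{sub}),
\[
\sum_P(p(P)-\lambda)\le\sum_{i>\lambda}n_i\le2(t-2),
\]
where $P$ runs over the parts. Each term is at least $1$, so at least four parts have $p(P)=\lambda+1$, that is, $d_0(P)=\mu$. Let $P_1$ be any one of them.

We claim that every hyperedge of $H_0$ that meets two parts also meets $P_1$. Suppose one meets $Q$ and $Q'$ but misses $P_1$. This hyperedge makes submodularity strict, so
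\[
d_0(P_1\cup Q\cup Q')<d_0(P_1\cup Q)+d_0(P_1\cup Q')-d_0(P_1)\le\mu .
\]
For any union of parts $U\supseteq P_1$ and any part $P$ outside $U$, we have
\[
d_0(U\cup P)\le d_0(U)+d_0(P_1\cup P)-d_0(P_1)\le d_0(U).
\]
Choose a part $P_2\notin\{P_1,Q,Q'\}$ with $d_0(P_2)=\mu$. Adding parts one at a time gives $d_0(V\setminus P_2)<\mu$, a contradiction.

Let $F$ consist of the $\mu$ hyperedges split by $P_1$. By the claim, $H_0-F$ has at least $t$ components. This contradicts (ii).\QED

In this proof, each member of $F$ meets at least four parts. Hence, if $H_0$ is a graph, condition (ii) is needed only for $F=\emptyset$ and $\lambda=\kappa-1$. It then reads $c(H_0)-1\le\sum_{i\ge\kappa}(n_i-1)$.

\section{Remarks}

The proofs above are constructive. The next theorem also supplies the last assertion of Corollary~\ref{conn}, with $p_0=\kappa-d_{H_0}$.

\begin{thm}
Suppose $p=\max\{p_0,0\}$ on nontrivial sets, where $p_0$ is integer-valued, symmetric, satisfies (\ref{cap}) for all crossing pairs, and is given by a value oracle. Then in time polynomial in $|V|$ and $k$ one can find the hypergraph of Theorem~\ref{main} or decide that it does not exist.
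\end{thm}

\begin{proof}
Let $s$ be a sum of functions of the forms $d_H$, $b_H$ and $\widetilde m$. For disjoint nonempty sets $T,T'$, the function $p_0-s$ is supermodular on $\{X:T\subseteq X\subseteq V\setminus T'\}$. Its maximum and its smallest maximizer on this family can therefore be found by submodular function minimization \cite{Sch}. Running over singletons $T,T'$, we can test domination, weak covering and covering, and we can compute $\delta$ and the cores. Taking $T=(f-y)+x$ and $T'=(e-x)+y$ tests whether a switch is blocked.

First check that $p\le k$. Each minimal function in Lemma~\ref{extreme} is found greedily, starting from values at most $k$. If the resulting hyperedges violate (\ref{tail}), then (\ref{sub}) fails. Otherwise at most $k|V|$ applications of Lemma~\ref{transfer} are needed, and each is carried out by trying all vertices. Finally, at most $k|V|$ switches are made, by Corollary~\ref{stop}. If they do not produce a covering, then (\ref{full}) fails by Proposition~\ref{blocked}.
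\end{proof}

Next we show how Theorem~\ref{kiraly} follows from Theorem~\ref{main}. When all $n_i$ equal $\nu$, inequality (\ref{sub}) is linear in $\lambda$, so only $\lambda=0$ and $\lambda=k$ matter. Suppose these two cases hold, but (\ref{full}) fails for some $\lambda\ge1$. Then $\lambda<k$, because $p\le k$, and $t\ge(k-\lambda)(\nu-1)+2$. Using $(k-\lambda)(\lambda+1)\ge k+(k-\lambda-1)$, we get
\[
t(\lambda+1)\ge k(\nu-1)+(k-\lambda-1)+2(\lambda+1)>k\nu .
\]
This contradicts (\ref{sub}) for $\lambda=0$. So (\ref{full}) is needed only for $\lambda=0$ in the uniform case.

Bounds on groups, in the form that Gao and Yang \cite{GY} impose on root sets, can also be handled. Let $\{I_1,\ldots,I_l\}$ be a partition of $\{1,\ldots,k\}$, and let $2|I_\alpha|\le c_\alpha\le|V||I_\alpha|$. Suppose we want a covering by $k$ hyperedges of size at least two with $\sum_{i\in I_\alpha}|e_i|\le c_\alpha$ for all $\alpha$. The right-hand sides of (\ref{sub}) and (\ref{full}) depend only on the sum of the $k-\lambda$ smallest sizes. This sum does not decrease when a size is increased, or when a unit is moved from one size to a strictly smaller one. So such a covering exists if and only if the conditions of Theorem~\ref{main} hold when each $c_\alpha$ is divided as evenly as possible among the members of $I_\alpha$.

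Finally, the crossing assumption in Theorem~\ref{main} is unlikely to be removable in the way it is in Theorem~\ref{weak}. Local edge-connectivity augmentation of hypergraphs leads to symmetric skew-supermodular functions, and it is NP-complete already for new edges of size two \cite{CJK}. We do not know a characterization for prescribed sizes and local requirements when the initial hypergraph is a graph.

\end{document}
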